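\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\1}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\RV}{{\bf RV}_\alpha}
\newcommand{\CW}{{\bf CW}}

\begin{document}
\title[Precise large deviations under a conditional weak law]
{Precise large deviations for regularly varying sequences under a conditional weak law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikosch and Wintenberger derived a precise large deviation principle for stationary regularly varying sequences from an anti-clustering condition, the existence of a cluster index, and a large deviation bound for truncated sums. We replace these three assumptions by a weak law of large numbers given the past, required outside an event as rare as one large observation. The principle then holds for every tail index in an explicit unbounded region. Neither the exceptional event nor the region can be enlarged in general. In particular, Nagaev's threshold can fail for $\varphi$-mixing martingale differences; we recover it, with its exact constant, under two further conditions. Applications include all regularly varying $\varphi$-mixing sequences and Markov chains with a drift condition of arbitrarily small order.
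\end{abstract}
\maketitle

\section{Introduction}
Let $(X_t)$ be a stationary sequence of real random variables with generic element $X$, and suppose that
\[
H(x)=\P(|X|>x)
\]
is regularly varying with index $-\alpha<0$. This paper concerns the upper tail of the sums $S_n=X_1+\cdots+X_n$, $S_0=0$. We say that a \emph{precise large deviation principle} holds in the region $[b_n,\infty)$, with constant $b_+$, if
\begin{equation}\label{eq:ldp}
\lim_{n\to\infty}\ \sup_{x\ge b_n}\Big|\frac{\P(S_n>x)}{nH(x)}-b_+\Big|=0 .
\end{equation}
The model for such statements is due to A.V.~Nagaev \cite{N69}, S.V.~Nagaev \cite{N79} and Cline and Hsing \cite{CH}.

\begin{theorem}\label{thm:iid}
Let $(X_t)$ be iid with $\P(X>x)/H(x)\to b_+$, and let $\E X=0$ if $\alpha>1$. If $\alpha<2$ and $\alpha\ne1$, then \eqref{eq:ldp} holds whenever $nH(b_n)\to0$. If $\alpha>2$ and $\sigma^2=\E X^2$, it holds for $b_n=\sigma\sqrt{a\,n\log n}$ with $a>\alpha-2$.
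\end{theorem}

For the case $\alpha=2$ see Berger et al.\ \cite{BBY}. Under dependence, Davis and Hsing \cite{DH} and Jakubowski \cite{J} obtained results for $\alpha<2$ at unspecified levels, and linear processes were treated in \cite{MS,PSZW}. The general result is Theorem~3.1 of Mikosch and Wintenberger \cite{MW13}. Besides regular variation of the finite-dimensional distributions, it assumes
\begin{enumerate}
\item[(a)] an anti-clustering condition with a prescribed rate;
\item[(b)] convergence of $b_+(k+1)-b_+(k)$, where $b_+(k)=\lim_{x\to\infty}\P(S_k>x)/H(x)$;
\item[(c)] that $\P\big(\sum_{t\le n}X_t\1_{\{|X_t|\le\delta x\}}>\vep x\big)$ is negligible compared with $nH(x)$, for suitable small $\delta,\vep$.
\end{enumerate}
The region is the one in which (a) and (c) can be checked. Condition (c) is itself a large deviation estimate, and it has to be proved anew for each model. Later general results \cite{MW16,BMW} weaken (a), but for sums with $\alpha>1$ they keep conditions of both types (a) and (c). The recent paper \cite{FFMT} on dynamical systems also relies on anti-clustering.

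For nonlinear models the regions obtained in these works and related ones are smaller than in Theorem~\ref{thm:iid}. For Markov chains with $\alpha>1$, $\alpha\ne2$, Section~4.3 of \cite{MW13} assumes (a), (b) and a drift condition of every order $p<\alpha$. It gives $n^{\delta+1/(\alpha\wedge2)}<x<c_n$, where $c_n$ is tied to the tail of a regeneration time; see also \cite{MW14}. For Kesten's recursion, Buraczewski et al.\ \cite{BDMZ} have logarithmic losses at the lower end and the upper end $e^{o(n)}$. The region $x\gg\sqrt{n\log n}$ was reached for stochastic volatility models \cite{MW13} and for $m$-dependent sequences \cite{MR}.

We replace (a), (b) and (c) by one condition on the \emph{typical} behaviour of the sums. Given the past, the next $n$ partial sums should stay within $y$ of each other with probability at least $1-\eta$, except for pasts of probability $O(H(y))$. Here $\eta$ is fixed, and $y$ is large compared with a normalization $a_n$. We prove that \eqref{eq:ldp} then holds whenever $b_n/t_n\to\infty$, where
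\begin{equation}\label{eq:tn}
t_n=\max_{1\le j\le r_n}j\,a_{\lceil n/j\rceil},\qquad
r_n=\Big\lceil 1\vee\log\frac1{nH(a_n)}\Big\rceil .
\end{equation}
All $\alpha>0$ are covered, and the region has no upper end.

The proof compares $S_n$ with sums of a fixed length $k$, an idea of Jakubowski \cite{J} on which \cite{MW13} is built. Our comparison uses no truncation. It takes the form
\[
(1-\eta)\lfloor n/k\rfloor\,\P(S_k>x+2y)-R\le\P(S_n>x)\le\lfloor n/k\rfloor\,\P(S_k>x-2y)+R ,
\]
and the remainder $R$ is negligible once the tail of $\max_{t\le n}|S_t|$ is known to be $O(nH(y))$. We obtain this rough bound by a stopping time argument on several time scales. Its first step adapts the inequality of Hoffmann-J{\o}rgensen \cite{HJ} and Burkholder's good-$\lambda$ method \cite{Bu}; a version of that step for $\varphi$-mixing sequences is due to Peligrad \cite{P}.

Section~\ref{sec:prel} introduces the conditions. Section~\ref{sec:main} contains the main result, Theorem~\ref{thm:main}, and a refinement with Nagaev's constant, Theorem~\ref{thm:const}. Section~\ref{sec:ex} treats $\varphi$-mixing sequences, Markov chains and stochastic recursions. For the last two classes we obtain the full regions of Theorem~\ref{thm:iid}. Thus the upper end of the region, described as unavoidable in \cite{BDMZ,MW13}, is not needed for the stationary process. Section~\ref{ss:opt} shows that the hypothesis and the region of Theorem~\ref{thm:main} are sharp.

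\section{Preliminaries}\label{sec:prel}
\subsection{Regular variation}
We write $X_t=h(\Phi_t)$, where $(\Phi_t)_{t\in\mathbb Z}$ is a stationary sequence in some measurable space, not necessarily Markov, and put $\F_t=\sigma(\Phi_s,s\le t)$. The letter $c$ denotes positive constants, independent of $n,x,y$, which may change from one occurrence to the next.

The tail $H$ is always assumed regularly varying with index $-\alpha$. Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{eq:potter}
H(y/\lambda)\le c\,\lambda^{\alpha+1}H(y),\qquad H(\lambda y)\le c\,\lambda^{-\alpha/2}H(y),\qquad\lambda,y\ge1 .
\end{equation}
Condition $\RV$ means that, for each $d$, the measures $\P(x^{-1}(X_1,\dots,X_d)\in\cdot)/H(x)$ converge vaguely on $\overline\R{}^d\setminus\{0\}$ to a non-null Radon measure as $x\to\infty$. The only consequence that we use is the existence of the limits
\[
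b_+(k)=\lim_{x\to\infty}\P(S_k>x)/H(x),\qquad k\ge1 .
\]

\subsection{The conditional weak law}
Let $a_n\ge1$ be regularly varying with a positive index. In order to cover $\alpha=1$ we allow centering constants $\mu_n$, and we assume throughout that
\begin{equation}\label{eq:mu}
\text{either}\quad\mu_n\equiv0,\qquad\text{or}\quad \mu_n=O(a_n)\ \text{ and }\ \inf_n nH(a_n)>0 .
\end{equation}
When sums of length $n$ are studied, we put
\[
\omega(s,t)=\max_{s\le u\le v\le t}\Big|\sum_{u<i\le v}(X_i-\mu_n)\Big|,\qquad\omega_n=\omega(0,n),
\]
with $\omega(s,t)=0$ for $s\ge t$. Clearly $\omega(s,u)\le\omega(s,t)+\omega(t,u)$.

\medskip\noindent
\emph{Condition} $\CW(a_n)$: for each $\eta\in(0,1)$ there is $C_\eta\ge1$ such that
\begin{equation}\label{eq:cw}
\P\big(\P(\omega_n>y\mid\F_0)>\eta\big)\le C_\eta H(y),\qquad n\ge1,\quad y\ge C_\eta a_n .
\end{equation}

\medskip
Nothing is assumed about the growth of $C_\eta$. By stationarity, \eqref{eq:cw} implies
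\begin{equation}\label{eq:use}
\P(A\cap\{\omega(t,n)>y\})\le\eta\,\P(A)+C_\eta H(y)
\end{equation}
for $t\ge0$, $A\in\F_t$ and $y\ge C_\eta a_n$.

For instance, martingale differences with bounded conditional variances satisfy $\P(\omega_n>y\mid\F_0)\le cn/y^2$ by Doob's inequality. So they satisfy $\CW(\sqrt n)$ with an empty exceptional event. For the Markov chains of Section~\ref{sec:ex}, the exceptional event is that the chain starts at a height of order $y$.

\section{Main result}\label{sec:main}
Recall $t_n$ and $r_n$ from \eqref{eq:tn}. Note that $t_n\ge a_n$, $r_n=O(\log n)$ and $e^{-r_n}\le nH(a_n)$.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, assume $\CW(a_n)$, and let $b_n/t_n\to\infty$.
\begin{enumerate}
\item If $\RV$ holds, then $b_+=\lim_{k\to\infty}b_+(k)/k$ exists, is finite, and
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\ \sup_{x\ge b_n}\Big|\frac{\P(S_n-n\mu_n>x)}{nH(x)}-b_+\Big|=0 .
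\end{equation}
\item Without $\RV$, relation \eqref{eq:main} holds with a given constant $b_+$ if and only if
\[
\lim_{k\to\infty}\limsup_{x\to\infty}\Big|\frac{\P(S_k>x)}{kH(x)}-b_+\Big|=0 .
\]
\end{enumerate}
\end{theorem}

The hypotheses are invariant under a change of sign, so the left tail is covered too. If the limit in (b) exists, it equals $b_+$ by Ces\`aro's lemma.

\begin{remark}
If $\inf_n nH(a_n)>0$, as is usual for $\alpha<2$, then $t_n\asymp a_n$. If $\alpha>2$ and $a_n=\sqrt n$, then $t_n\asymp\sqrt{n\log n}$. If $H(x)\sim x^{-2}$ and $a_n\sim\sqrt{n\log n}$, then $t_n\asymp\sqrt{n\log n\log\log n}$.
\end{remark}

\begin{remark}
Condition $\CW$ is a sufficient condition, and we do not claim that it follows from (a)--(c). It implies neither (a) nor (b). Indeed, let $\xi$ and $Z_t$, $t\in\mathbb Z$, be iid symmetric Pareto variables and $X_t=Z_t+(-1)^t\xi$. With $\F_t=\sigma(\xi,Z_s,s\le t)$, condition $\CW$ holds with the normalization of the iid sequence $(Z_t)$ and the exceptional event $\{|\xi|>y/2\}$. However, $\P(|X_j|>x\mid|X_0|>x)\to1/2$ for every $j\ge1$, and $b_+(k)=(k+\1_{\{k\text{ odd}\}})/4$.
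\end{remark}

In the next four statements $\CW(a_n)$ is in force.

\begin{lemma}\label{lem:hj}
For each $M>0$ there is $c$ such that, for all $n\ge1$, $y>0$ and stopping times $T\ge0$,
\[
\P(\omega(T,n)>y)\le c\,nH(y)+c\,(a_n/y)^M\,\P(T\le n).
\]
\end{lemma}

\begin{proof}
The claim is trivial when $y/a_n$ is bounded, so we may assume $M\ge\alpha+2$. Put $\eta=3^{-M}$, $F(y)=\P(\omega(T,n)>y)$ and $\tau=\min\{t>T:\omega(T,t)>y\}$. Then $\P(\tau\le n)=F(y)$, and on $\{\tau\le n\}$ we have
\[
\omega(T,n)\le y+|X_\tau-\mu_n|+\omega(\tau,n).
\]
Let $y\ge y_0=\max(C_\eta a_n,2|\mu_n|)$. Applying \eqref{eq:use} to the events $\{\tau=t\}$, $1\le t\le n$, gives
\[
F(3y)\le nH(y/2)+\eta F(y)+nC_\eta H(y)\le\eta F(y)+c\,nH(y).
\]
If $3^jy_0\le y<3^{j+1}y_0$, iteration and \eqref{eq:potter} yield
\[
F(y)\le\eta^j\,\P(T\le n)+c\,nH(y)\sum_{i=1}^j\eta^{i-1}3^{i(\alpha+1)} .
\]
The sum is bounded, and $\eta^j\le(3y_0/y)^M$.
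\end{proof}

Suppose now that $\mu_n\equiv0$. Put $\eta_0=(2e)^{-2}$ and $y_m=C_{\eta_0}a_m$. Call a time $t$ \emph{$m$-bad} if
\[
|X_t|>y_m\qquad\text{or}\qquad\P(\omega(t,t+m)>y_m\mid\F_t)>\eta_0 .
\]
This event belongs to $\F_t$ and has probability at most $cH(a_m)$.

\begin{lemma}\label{lem:lin}
Let $\mu_n\equiv0$, let $m,j\ge1$ be integers, and let $T$ be a stopping time. On $\{T<\infty\}$, with conditional probability at least $1-2e^{-j}$ given $\F_T$, we have
\[
\omega(T,t)\le2y_m\big(j+2(t-T)/m\big)
\]
for all $t\ge T$ such that $[T,t]$ contains no $m$-bad time.
\end{lemma}

\begin{proof}
Put $\tau_0=T$ and
\[
\tau_{i+1}=\min\{t>\tau_i:\ \omega(\tau_i,t)>y_m\ \text{ or }\ t=\tau_i+m\}.
\]
Let $\chi_i$ be the indicator that $\tau_i$ is not $m$-bad and $\omega(\tau_i,\tau_{i+1})>y_m$. It is $\F_{\tau_{i+1}}$-measurable, and $\E[\chi_i\mid\F_{\tau_i}]\le\eta_0$. A union bound over subsets gives
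\[
\P(\chi_0+\cdots+\chi_{i-1}\ge i/2\mid\F_T)\le2^i\eta_0^{i/2}=e^{-i}.
\]
Discard these events for all $i\ge j$, at a cost of at most $2e^{-j}$.

Take $t$ as in the statement and $i$ with $\tau_i\le t<\tau_{i+1}$. For $l<i$, $\chi_l=0$ forces $\tau_{l+1}-\tau_l=m$. So either $i<j$ or $t-T\ge mi/2$. Each of the $i$ completed steps has oscillation at most $2y_m$, and $\omega(\tau_i,t)\le y_m$. Hence $\omega(T,t)\le2y_m(i+1)$, which gives the claim.
\end{proof}

\begin{proposition}\label{prop:rough}
There is $c$ such that $\P(\omega_n>y)\le c\,nH(y)$ for all large $n$ and all $y\ge c\,t_n$.
\end{proposition}

\begin{proof}
It suffices to find $c_1$ such that
\begin{equation}\label{eq:start}
\P(\omega_n>c_1t_n)\le c\,nH(a_n).
\end{equation}
Indeed, let $T=\min\{t:\omega(0,t)>c_1t_n\}$. On $\{T\le n\}$ we have $\omega_n\le c_1t_n+|X_T-\mu_n|+\omega(T,n)$. For $y/t_n$ large enough, Lemma~\ref{lem:hj} and \eqref{eq:potter} then give
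\[
\P(\omega_n>y)\le c\,nH(y)+c\,(a_n/y)^{\alpha+1}nH(a_n)\le c\,nH(y).
\]

If $\inf_nnH(a_n)>0$, then \eqref{eq:start} is trivial. By \eqref{eq:mu} we may therefore assume $\mu_n\equiv0$. Put $r=r_n$, $J=\lfloor\log_2r\rfloor$ and $m_j=\lceil n2^{-j}\rceil$ for $0\le j\le J$. Since $(a_n)$ has a positive index, Potter's bounds give $0<\gamma<\gamma'$ such that
\begin{equation}\label{eq:am}
c^{-1}2^{-\gamma'j}\le a_{m_j}/a_n\le c\,2^{-\gamma j},\qquad0\le j\le J .
\end{equation}
Let $T_j$ be the first time $t\ge0$ which is $m_i$-bad for some $i\le j$, and let $T_{J+1}=0$. Then $T_{J+1}\le T_J\le\dots\le T_0$. By \eqref{eq:potter} and \eqref{eq:am}, there is an integer $L\ge1$ with
\[
\P(T_j\le n)\le c\,n\sum_{i\le j}H(a_{m_i})\le c\,e^{Lj}\,nH(a_n),\qquad0\le j\le J .
\]
Put $i_j=(L+1)(j+1)$ for $j<J$, and $i_J=r$. For each $j\le J$ apply Lemma~\ref{lem:lin} on $\{T_{j+1}\le n\}$, with the stopping time $T_{j+1}$ and the integers $m_j,i_j$. The exceptional events, together with $\{T_0\le n\}$, have total probability at most
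\[
\sum_{j<J}2e^{-i_j}\,\P(T_{j+1}\le n)+2e^{-r}+\P(T_0\le n)\le c\,nH(a_n).
\]
Outside these events, the intervals $I_j=[T_{j+1},T_j)\cap\{0,\dots,n\}$, $0\le j\le J$, partition $\{0,\dots,n\}$, and $I_j$ contains no $m_j$-bad time. The first summand indexed by $I_j$ has modulus at most $y_{m_j}$, and Lemma~\ref{lem:lin} controls the others. Using \eqref{eq:am} and $\sum_j|I_j|=n+1$, we obtain
\[
\omega_n\le c\sum_{j=0}^Ja_{m_j}\Big(i_j+\frac{|I_j|}{m_j}\Big)
\le c\Big(a_n+r\,a_{m_J}+\max_{j\le J}2^ja_{m_j}\Big)\le c_1t_n .
\]
This proves \eqref{eq:start}.
\end{proof}

\begin{lemma}\label{lem:block}
Let $1\le k\le n$, $N=\lfloor n/k\rfloor$, $\eta\in(0,1)$ and $C_\eta a_n\le y<x/2$. Put $S'_j=S_j-j\mu_n$ and $R=\eta\,\P(\omega_n>y)+2NC_\eta H(y)$. Then
\begin{align*}
\P(S_n'>x)&\le N\,\P(S_k'>x-2y)+\P(\omega(0,k)>y)+R,\\
\P(S_n'>x)&\ge(1-\eta)N\,\P(S_k'>x+2y)-R .
\end{align*}
\end{lemma}

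\begin{proof}
Put $B_i=S'_{ik}-S'_{(i-1)k}$, $\tau=\min\{i\ge1:\omega(0,ik)>y\}$ and
\[
Q=\{\tau\le N,\ \omega(\tau k,n)>y\}.
\]
By \eqref{eq:use}, applied to the $N$ events $\{\tau=i\}$, we have $\P(Q)\le\eta\,\P(\omega_n>y)+NC_\eta H(y)$.

Suppose that $S_n'>x$ and that $Q$ does not occur. If $\tau\le N$, then $B_\tau>x-2y$. If $\tau>N$, then $\omega(Nk,n)>x-y>y$. This gives the upper bound.

The events $E_i=\{B_i>x+2y,\ \omega(ik,n)\le y\}$, $i\le N$, are disjoint, and \eqref{eq:use} gives
\begin{equation}\label{eq:Ei}
\P(E_i)\ge(1-\eta)\P(S_k'>x+2y)-C_\eta H(y).
\end{equation}
On $E_i$ we have $\tau\le i$, and $\tau<i$ implies $Q$. So on $E_i\setminus Q$ we have $\omega(0,(i-1)k)\le y$, and hence $S_n'>x$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\overline b_k$ and $\underline b_k$ be the upper and lower limits of $\P(S_k>x)/(kH(x))$ as $x\to\infty$. Put
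\[
\overline b=\limsup_{n\to\infty}\sup_{x\ge b_n}\frac{\P(S_n-n\mu_n>x)}{nH(x)},\qquad
\underline b=\liminf_{n\to\infty}\inf_{x\ge b_n}\frac{\P(S_n-n\mu_n>x)}{nH(x)} .
\]
By Proposition~\ref{prop:rough}, $\overline b<\infty$. Fix $k$, $\eta$ and $\vep\in(0,1/2)$, and take $y=\vep x$ in Lemma~\ref{lem:block}. Uniformly in $x\ge b_n$, we have $k\mu_n=o(x)$ and $\P(\omega(0,k)>y)=O(H(x))$. For large $n$ we also have $\P(\omega_n>y)\le c_\vep nH(x)$, where $c_\vep$ does not depend on $\eta$ or $k$. Therefore
\begin{align*}
\overline b&\le(1-2\vep)^{-\alpha}\,\overline b_k+\eta c_\vep+2C_\eta\vep^{-\alpha}/k,\\
\underline b&\ge(1-\eta)(1+2\vep)^{-\alpha}\,\underline b_k-\eta c_\vep-2C_\eta\vep^{-\alpha}/k .
\end{align*}
Let $k\to\infty$, then $\eta\to0$, then $\vep\to0$. We find
\[
\limsup_{k\to\infty}\underline b_k\le\underline b\le\overline b\le\liminf_{k\to\infty}\overline b_k .
\]
Under $\RV$ we have $\underline b_k=\overline b_k=b_+(k)/k$, so these four numbers coincide. This proves (1). The same inequalities give sufficiency in (2). For necessity, let $x\to\infty$ for fixed $n$ in \eqref{eq:main}; the shift $n\mu_n$ has no effect because $H$ is regularly varying.
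\end{proof}

We next locate the threshold exactly in the Gaussian domain. Condition (G) below is a conditional central limit theorem in the spirit of Dedecker and Merlev\`ede \cite{DM}. Condition (B) is a weak law backwards in time: a cluster of large values is unlikely to be preceded by a large deviation. Let $\mathcal N$ be a standard normal variable.

\begin{theorem}\label{thm:const}
Assume $\RV$ and $\CW(a_n)$, where $\mu_n\equiv0$, $(a_n)$ has index $1/2$, and $nH(a_n)\to0$. Assume also:
\begin{enumerate}
\item[(G)] For each bounded Lipschitz function $f$ and each $\eta>0$,
\[
\P\big(|\E[f(S_n/a_n)\mid\F_0]-\E f(\mathcal N)|>\eta\big)=O(nH(a_n)).
\]
\item[(B)] For some integers $k_n\to\infty$ with $k_n=O(\sqrt n)$, and each $\vep>0$,
\[
\P\big(\omega(-n,0)>\vep t_n,\ \omega(0,k_n)>\vep t_n\big)=o(k_nH(t_n)).
\]
\end{enumerate}
Then \eqref{eq:ldp} holds with $b_n=Kt_n$ for every $K>\sqrt2$. For $0<K<\sqrt2$ we have $\P(S_n>Kt_n)/(nH(Kt_n))\to\infty$.
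\end{theorem}

\begin{remark}
If $\alpha>2$ and $a_n\sim\sigma\sqrt n$, then $\sqrt2\,t_n\sim\sigma\sqrt{(\alpha-2)n\log n}$, as in Theorem~\ref{thm:iid}. By \eqref{eq:use} and Proposition~\ref{prop:rough}, condition (B) holds if the time-reversed sequence also satisfies $\CW(a_n)$. Proposition~\ref{prop:region} shows that (B) cannot be omitted.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Write $r=r_n$ and $m=\lceil n/r\rceil$. Then $r\to\infty$ and $nH(a_n)\asymp e^{-r}$. By regular variation \cite[Theorems 1.5.3 and 1.5.6]{BGT}, for large $n$,
\begin{equation}\label{eq:sizes}
t_n\sim r\,a_m,\qquad t_n\ge r^{1/3}a_n,\qquad nH(a_m)\le c\,r^{\alpha+1}e^{-r}.
\end{equation}

\emph{Step 1: a Gaussian bound.} We show that, for each $K_1>\sqrt2$,
\begin{equation}\label{eq:gauss}
\P\Big(\max_{t\le n}S_t>K_1t_n\Big)=O(r^{\alpha+1}e^{-r}).
\end{equation}
Fix $\vep\in(0,1)$ with $\sqrt2+3\vep<K_1$. Choose an integer $q$ such that $m'=\lceil m/q\rceil$ satisfies $2y_{m'}\le\vep a_m/4$ for large $n$. For $1\le i\le r$, let $W_i=(S_{im}-S_{(i-1)m})/a_m$, and let $G_i$ be the event that $[(i-1)m,im]$ contains no $m'$-bad time. Lemma~\ref{lem:lin} gives, for $j\ge1$,
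\begin{equation}\label{eq:exp}
\P\big(G_i\cap\{\omega((i-1)m,im)>\tfrac\vep4(j+2q)a_m\}\mid\F_{(i-1)m}\big)\le2e^{-j}.
\end{equation}
Since $4/\vep>\sqrt2$, there is $L$, independent of $n$, such that $f(z)=e^{\sqrt2(z\wedge L)}$ satisfies
\[
\E[e^{\sqrt2W_i}\1_{G_i}\mid\F_{(i-1)m}]\le\E[f(W_i)\mid\F_{(i-1)m}]+\vep .
\]
We have $\E f(\mathcal N)\le e$. By (G), the right-hand side is at most $e+2\vep\le e^{1+\vep}$ outside an event $D_i\in\F_{(i-1)m}$ of probability $O(mH(a_m))$. Hence
\[
\prod_{l\le i}e^{\sqrt2W_l-1-\vep}\,\1_{G_l\setminus D_l},\qquad0\le i\le r,
\]
is a non-negative supermartingale starting at $1$. It reaches $e^r$ with probability at most $e^{-r}$.

The probability that some $G_i\setminus D_i$ fails is $O(nH(a_m))$. Outside these two exceptional events, $\max_{i\le r}S_{im}\le\sqrt2(1+\vep)ra_m$. By \eqref{eq:exp} with $j=2r$, outside a further event of probability $2re^{-2r}$, every block has oscillation at most $\vep ra_m$. Together with \eqref{eq:sizes}, this proves \eqref{eq:gauss}.

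\emph{Step 2: above the threshold.} It suffices to prove $\P(S_n>x)/(nH(x))\to b_+$ along any subsequence on which $x=x_n$ satisfies $x/t_n\to K\in(\sqrt2,\infty]$. The case $K=\infty$ is Theorem~\ref{thm:main}, so let $K<\infty$. Choose $\vep>0$ and $K_1$ with $\sqrt2<K_1<(1-3\vep)K$. Put $y=\vep x$ and $T=\min\{t\ge1:S_t>K_1t_n\}$. Lemma~\ref{lem:hj} with $M=4(\alpha+1)$, combined with \eqref{eq:gauss}, \eqref{eq:sizes} and \eqref{eq:potter}, gives
\begin{equation}\label{eq:after}
\P(\omega(T-1,n)>y)\le nH(y/2)+\P(\omega(T,n)>y/2)\le c_\vep\,nH(x).
\end{equation}

Take $k=k_n$, and define $N$, $B_i$ and $E_i$ as in Lemma~\ref{lem:block} and its proof. Now let $\tau=\min\{i\ge1:\omega(T-1,ik)>y\}$, so that $\{\tau=i\}\in\F_{ik}$. Consider
\begin{align*}
Q_1&=\textstyle\bigcup_{i\le N}\{\omega(0,(i-1)k)>y,\ \omega((i-1)k,ik)>y\},\\
Q_2&=\{\omega(Nk,n)>y\},\qquad Q_3=\{\tau\le N,\ \omega(\tau k,n)>y\}.
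\end{align*}
By (B) and Proposition~\ref{prop:rough}, $\P(Q_1\cup Q_2)=o(nH(x))$. By \eqref{eq:use} and \eqref{eq:after},
\[
\P(Q_3)\le\eta c_\vep nH(x)+NC_\eta H(y)
\]
for every $\eta$ and all large $n$, so $\P(Q_3)=o(nH(x))$ too.

Suppose that $S_n>x$ and that none of the three events occurs. Then $\omega(T-1,n)>3y$. Excluding $Q_2$ gives $\tau\le N$. Excluding $Q_3$ then gives $\omega((\tau-1)k,\tau k)>y$, and excluding $Q_1$ gives $\omega(0,(\tau-1)k)\le y$. Hence $B_\tau>x-2y$. Conversely, $S_n>x$ on each of the disjoint events $E_i\setminus Q_1$. With \eqref{eq:Ei} we obtain
\begin{align*}
\P(S_n>x)&\le N\,\P(S_k>x-2y)+o(nH(x)),\\
\P(S_n>x)&\ge(1-\eta)N\,\P(S_k>x+2y)-o(nH(x)).
\end{align*}
Since $k\to\infty$ and $x/t_k\to\infty$, Theorem~\ref{thm:main} gives $\P(S_k>x\pm2y)=(b_++o(1))\,kH(x\pm2y)$. It remains to let $\eta,\vep\to0$.

\emph{Step 3: below the threshold.} Let $K<K_1<K_2<\sqrt2$. Choose $L$ so large that
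\[
\P(\mathcal N>K_1\sqrt L+1)\ge2\theta,\qquad\text{where }\theta=e^{-K_2^2L/2}.
\]
Split $\{1,\dots,n\}$ into $l=\lfloor r/L\rfloor$ blocks whose lengths $n_i$ differ by at most one. Then $a_{n_i}\sim\sqrt L\,a_m$. By (G), the sum over the $i$th block exceeds $K_1\sqrt L\,a_{n_i}$ with conditional probability at least $\theta$ given its past, outside an event of probability $O(n_iH(a_m))$. If all block sums do so and $n$ is large, then $S_n>Kt_n$. Successive conditioning gives
\[
\P(S_n>Kt_n)\ge\theta^l-O(nH(a_m))\ge e^{-K_2^2r/2}-O(r^{\alpha+1}e^{-r}).
\]
The claim follows because $K_2^2/2<1$ and $nH(Kt_n)=O(e^{-r})$.
\end{proof}

\section{Examples}\label{sec:ex}
In the examples we deduce $\CW$ from ordinary tightness, by showing that the sequence forgets its past in the following sense.

\medskip\noindent
\emph{Condition} ${\bf F}(a_n)$: for each $\eta>0$ there is $c$ such that
\[
\P\big(|\E[Y\mid\F_0]-\E Y|>\eta\big)\le c\,H(y),\qquad Y=f(X_1/y,\dots,X_n/y),
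\]
for all $n\ge1$, $y\ge a_n$ and $f:\R^n\to[0,1]$ with $|f(u)-f(v)|\le\sum_i|u_i-v_i|$.

\begin{lemma}\label{lem:F}
Assume ${\bf F}(a_n)$. If $(\omega_n/a_n)$ is tight, then $\CW(a_n)$ holds. If $S_n/a_n$ converges in law to $\mathcal N$, then {\rm(G)} holds.
\end{lemma}

\begin{proof}
Take $Y=1\wedge(\omega_n/y-1)_+$. Outside an event of probability $cH(y)$ we get
\[
\P(\omega_n>2y\mid\F_0)\le\P(\omega_n>y)+\eta ,
\]
which is at most $2\eta$ when $y/a_n$ is large. For (G), take $y=a_n$ and rescale the test function by an affine map.
\end{proof}

To verify ${\bf F}(a_n)$, we compare $Y$ with the variable $Y_k$ obtained by replacing $X_1,\dots,X_k$ by $0$. We have
\begin{equation}\label{eq:Yk}
|Y-Y_k|\le1\wedge\big(y^{-1}(|X_1|+\cdots+|X_k|)\big).
\end{equation}

\subsection{$\varphi$-mixing sequences}
Let $\varphi(k)$ be the supremum of $|\P(B\mid A)-\P(B)|$ over $A\in\F_0$ with $\P(A)>0$ and $B\in\sigma(X_t,t\ge k)$. No rate of decay is needed in the next result.

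\begin{proposition}\label{prop:phi}
If $\varphi(k)\to0$, then ${\bf F}(a_n)$ holds for every $(a_n)$. Hence Theorem~\ref{thm:main} applies whenever $(\omega_n/a_n)$ is tight. In particular, if $\RV$ holds and $\E X=0$ when $\alpha>1$, then \eqref{eq:ldp} holds with $b_n=n^{\delta+1/(\alpha\wedge2)}$ for every $\delta>0$.
\end{proposition}

\begin{proof}
Choose $k$ with $\varphi(k)\le\eta$. Then $|\E[Y_k\mid\F_0]-\E Y_k|\le\eta$. The event $A=\{|X_1|+\cdots+|X_k|>\eta y\}$ has probability at most $cH(y)$. By Markov's inequality, $\P(A\mid\F_0)\le\eta$ outside an event of probability $cH(y)/\eta$. Outside that event, \eqref{eq:Yk} gives $|\E[Y\mid\F_0]-\E Y|\le5\eta$ for large $y$. For bounded $y$ the condition is trivial.

For the last claim, take $a_n=n^{\delta/2+1/(\alpha\wedge2)}$ and $\mu_n=0$, and put $g_y(x)=(-y)\vee(x\wedge y)$. The maximal correlation coefficients of $(X_t)$ satisfy $\rho(k)\le2\sqrt{\varphi(k)}\to0$. For $\xi_t=g_{a_n}(X_t)-\E g_{a_n}(X)$, Shao's inequality \cite[Theorem 1.1]{Sh} states that
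\[
\E\max_{j\le n}\Big(\sum_{t\le j}\xi_t\Big)^2\le c\,n\exp\Big(c\sum_{i\le\log_2n}\rho(2^i)\Big)\E\xi_0^2=n^{1+o(1)}\,\E\xi_0^2 .
\]
By Karamata's theorem, this is $o(a_n^2)$, and $n\,\E g_{a_n}(X)=o(a_n)$. Also $nH(a_n)\to0$. So $\omega_n/a_n\to0$ in probability. Finally, $t_n=O(a_n\log n)=o(b_n)$.
\end{proof}

\subsection{Geometrically contracting sequences}
The next condition is a conditional form of the coupling conditions of Wu and Shao \cite{WS} and Dedecker and Prieur \cite{DP}.

\medskip\noindent
\emph{Condition} ${\bf GC}$: there are $p\in(0,\alpha\wedge1)$, $\rho\in(0,1)$, $C>0$ and an $\F_0$-measurable $V\ge1$ with $\P(V>y)=O(H(y))$ such that
\[
\big|\E[f(X_k,\dots,X_{k+l})\mid\F_0]-\E f(X_k,\dots,X_{k+l})\big|\le C(l+1)\rho^kV^p
\]
for all $k\ge1$, $l\ge0$ and $f$ with $|f(u)-f(v)|\le\sum_i|u_i-v_i|^p$.

\medskip
Put $U(y)=\E(|X|\wedge y)^2$ and $a_n=\inf\{y\ge1:nU(y)\le y^2\}$. This is the usual iid normalization. It has index $1/(\alpha\wedge2)$ and satisfies $a_n\ge c\sqrt n$ and $nH(a_n)\le1$. For $\alpha<2$ we have $nH(a_n)\to1-\alpha/2$. Let $\mu_n=\E g_{a_n}(X)$ if $\alpha=1$, and $\mu_n=0$ otherwise.

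\begin{theorem}\label{thm:gc}
Assume $\RV$ and ${\bf GC}$, and let $\E X=0$ if $\alpha>1$.
\begin{enumerate}
\item If $\alpha<2$, then \eqref{eq:main} holds whenever $nH(b_n)\to0$.
\item If $\alpha\ge2$, then \eqref{eq:ldp} holds whenever $b_n/t_n\to\infty$.
\item If $\E X^2<\infty$, the series $\sigma^2=\sum_{k\in\mathbb Z}\E X_0X_k$ converges. If $\sigma>0$, then \eqref{eq:ldp} with
\[
b_n=K\sigma\sqrt{n\log\big(1/(nH(\sqrt n))\big)}
\]
holds for $K>\sqrt2$ and fails for $0<K<\sqrt2$. For $\alpha>2$, this means that $b_n=\sigma\sqrt{a\,n\log n}$ is admissible for $a>\alpha-2$ and not for $0<a<\alpha-2$.
\end{enumerate}
\end{theorem}

For $\alpha=2$ with infinite variance, we do not determine the constant in the threshold.

\begin{proof}
\emph{Condition ${\bf F}(a_n)$.} Let $y\ge a_n$, so that $n\le cy^2$. Choose $k=\lceil c\log(2y)\rceil$ so large that $n\rho^k\le y^{-p}$. Since $1\wedge\sum_i|u_i|\le\sum_i|u_i|^p$, condition ${\bf GC}$ gives
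\[
|\E[Y_k\mid\F_0]-\E Y_k|\le C(V/y)^p .
\]
It also gives $\E[|X_t|^p\mid\F_0]\le\E|X|^p+C\rho^tV^p$. By \eqref{eq:Yk},
\[
|\E[Y\mid\F_0]-\E Y|\le c\,y^{-p}(V^p+k).
\]
For large $y$ this exceeds $\eta$ only if $V>c\,\eta^{1/p}y$, an event of probability $O(H(y))$.

\emph{A projective bound.} We show that, for some $\theta<1$ and all $y=2^I$, $I\ge0$,
\begin{equation}\label{eq:proj}
\|\E[g_y(X_k)\mid\F_0]-\E g_y(X)\|_2^2\le c\,\theta^kU(y),\qquad k\ge0 .
\end{equation}
Write $g_y=\sum_{i=0}^If_i$, where $f_0=g_1$ and $f_i=g_{2^i}-g_{2^{i-1}}$. Put $Z_i=\E[f_i(X_k)\mid\F_0]-\E f_i(X)$ and $w_i=2^i\sqrt{H(2^i)}$. The case $k=0$ is clear. For $k\ge1$,
\[
|Z_i|\le2^{i+1},\qquad\E|Z_i|\le c\,2^iH(2^i),\qquad|Z_i|\le c\,2^i\rho^k(V/2^i)^p .
\]
The last bound follows from ${\bf GC}$, because $f_i$ is $p$-H\"older with constant $c\,2^{i(1-p)}$. Put $\lambda=\rho^{-k/(2p)}$, split according to whether $V\le\lambda2^i$, and use \eqref{eq:potter}. For a suitable $\theta<1$,
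\[
\E Z_i^2\le c\,(\rho^{k/2}+\lambda^{-\alpha/2})\,w_i^2\le c\,\theta^{2k}w_i^2 .
\]
For $i\le j$ we also have $\E|Z_iZ_j|\le c\,2^{i+j}H(2^j)\le c\,2^{-(j-i)\alpha/4}w_iw_j$. The geometric mean of this bound and the Cauchy--Schwarz bound is
\[
\E|Z_iZ_j|\le c\,\theta^k\,2^{-(j-i)\alpha/8}\,w_iw_j .
\]
Summing over $i,j\le I$ gives \eqref{eq:proj}, since $\sum_{i\le I}w_i^2\le c\,U(y)$.

\emph{Tightness.} Let $\xi_t=g_y(X_t)-\E g_y(X)$. By \eqref{eq:proj},
\[
\xi_t=\sum_{k\ge0}\big(\E[\xi_t\mid\F_{t-k}]-\E[\xi_t\mid\F_{t-k-1}]\big)\qquad\text{in }L^2 .
\]
For each $k$ the terms are martingale differences in $t$. Doob's inequality gives
\[
\Big\|\max_{j\le n}\Big|\sum_{t\le j}\xi_t\Big|\Big\|_2\le2\sqrt n\sum_{k\ge0}\|\E[\xi_k\mid\F_0]\|_2\le c\sqrt{nU(y)} .
\]
Take $L\ge1$ and $y=2^I\in[La_n,2La_n)$. Then $nU(y)\le y^2$ and $nH(y)\le cL^{-\alpha/2}$. Moreover $n|\E g_y(X)-\mu_n|\le cy$. Indeed, the left-hand side is at most $nyH(a_n)$ if $\alpha=1$, and at most $c\,nyH(y)$ by Karamata's theorem otherwise. So for large $L$ and all $n$,
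\[
\P(\omega_n>L^2a_n)\le c\,(L^{-\alpha/2}+L^{-2}).
\]
Lemma~\ref{lem:F} and Theorem~\ref{thm:main} now give (1) and (2).

\emph{Finite variance.} Letting $y\to\infty$ in \eqref{eq:proj} gives $\sum_k\|\E[X_k\mid\F_0]\|_2<\infty$. Condition ${\bf GC}$, applied to bounded Lipschitz functions, shows that $(X_t)$ is ergodic. By Gordin's theorem \cite{Go}, these two properties imply that the covariance series converges and that $S_n/\sqrt n$ tends in law to $\sigma\mathcal N$. Since $a_n\asymp\sqrt n$, the preceding steps remain valid with $1\vee\sigma\sqrt n$ in place of $a_n$. With this normalization, Lemma~\ref{lem:F} gives (G).

To check (B), put $y=\vep t_n$, $k=\lceil\log^2n\rceil$ and $l=\lceil c\log n\rceil$, where $c$ is so large that $\rho^l=o(H(t_n))$. Apply ${\bf GC}$ to the function $1\wedge(4\omega(l,k)/y-1)_+$ of $X_{l+1},\dots,X_k$. The probability in (B) is then at most
\[
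\P(\omega_l>y/2)+\P(\omega_n>y)\,\P(\omega_k>y/4)+Ck\rho^l\,\E V^p .
\]
This is $o(kH(t_n))$ by Proposition~\ref{prop:rough}, because $l=o(k)$ and $\P(\omega_n>y)\to0$. Theorem~\ref{thm:const} gives (3).
\end{proof}

\subsection{Markov chains and stochastic recurrence equations}

\begin{corollary}\label{cor:mc}
Condition ${\bf GC}$ holds in each of the following cases. Hence Theorem~\ref{thm:gc} applies if $\RV$ holds and $\E X=0$ when $\alpha>1$.
\begin{enumerate}
\item $(\Phi_t)$ is a $\psi$-irreducible aperiodic Markov chain with kernel $P$. For one $p>0$, some $\beta<1$, $b<\infty$ and a petite set $A$,
\[
Pv^p\le\beta v^p+b\1_A ,
\]
where $v\ge1\vee|h|$ and $\P(v(\Phi_0)>y)=O(H(y))$.
\item $\Phi_t=\Psi_t(\Phi_{t-1})$ in $\R^d$, where the random Lipschitz maps $\Psi_t$, $t\ge1$, are iid and independent of $\F_0$. The function $h$ is Lipschitz, $\P(|\Phi_0|>y)=O(H(y))$, and $\E\,{\rm Lip}(\Psi_k\circ\cdots\circ\Psi_1)^p$ decays geometrically for one $p>0$.
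\end{enumerate}
\end{corollary}

\begin{proof}
By Jensen's inequality we may assume $p<\alpha\wedge1$.

In case (1), the geometric ergodic theorem \cite[Theorem 16.0.1]{MT} gives $\rho<1$ such that
\[
|P^kF(z)-\E F(\Phi_0)|\le c\,\rho^kv(z)^p\qquad\text{whenever }|F|\le v^p .
\]
For $f$ as in ${\bf GC}$, let $F(z)=\E[f(X_0,\dots,X_l)\mid\Phi_0=z]-f(0)$. Then $|F|\le\sum_{i\le l}P^iv^p\le c(l+1)v^p$. So ${\bf GC}$ holds with $V=v(\Phi_0)$.

In case (2), run the recursion with the same maps from an independent copy of $\Phi_0$. The resulting sequence $(X_t')_{t\ge1}$ has the law of $(X_t)_{t\ge1}$ and is independent of $\F_0$. Also $\E[|X_t-X_t'|^p\mid\F_0]\le c\,\rho^t(1+|\Phi_0|^p)$ for some $\rho<1$. So ${\bf GC}$ holds with $V=1+|\Phi_0|$.
\end{proof}

Case (2) requires no irreducibility. Its coupling argument also covers the GARCH$(1,1)$ model $X_t=\sigma_tZ_t$, $\sigma_{t+1}^2=\alpha_0+A_t\sigma_t^2$, $A_t=\alpha_1Z_t^2+\beta_1$, when $\E A_1^{p/2}<1$ and $\E|Z_1|^p<\infty$ for some $p>0$. There one takes $V=1+\sigma_1$ and uses
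\[
|X_t-X_t'|\le|Z_t|\,(A_1\cdots A_{t-1})^{1/2}(\sigma_1+\sigma_1').
\]

\subsection{Sharpness}\label{ss:opt}
We first show that the exceptional probability in \eqref{eq:cw} cannot be increased by any factor tending to infinity.

\begin{proposition}
Let $\alpha>0$, and let $\psi\ge1$ be a function with $\psi(y)\to\infty$. There is a sequence satisfying $\RV$, and satisfying $\CW(n^{1/\alpha})$ with $\psi(y)H(y)$ in place of $H(y)$, for which \eqref{eq:ldp} fails for every $b_+$ and every $b_n=e^{o(n)}$.
\end{proposition}

\begin{proof}
Choose a non-decreasing, slowly varying, integer-valued function $\ell\ge2$ with $\ell(y)\to\infty$ and $\ell(y)=O(\psi(y)\wedge\log y)$. Let $\P(Z>z)=z^{-\alpha}$ for $z\ge1$. Concatenate iid cycles $(Z,0,\dots,0,-Z)$ of length $\ell(Z)$, and take the stationary version. Let $\Phi_t$ record the mark $Z^{(t)}$ of the current cycle and the position in it. Then
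\[
H(y)=\frac{2y^{-\alpha}}{\E\ell(Z)},\qquad
\P(Z^{(0)}>y)=\frac{\E[\ell(Z);Z>y]}{\E\ell(Z)}\le c\,\ell(y)H(y),\qquad y\ge1 .
\]
Two sufficiently large values at a fixed lag belong to different cycles. So $\RV$ holds with limit measures on the axes, and $b_+(k)=k/2$. Letting $x\to\infty$ shows that the only possible constant in \eqref{eq:ldp} is $1/2$.

We have $X_t=W_t-W_{t-1}$, where $W_t=0$ at the last time of a cycle and $W_t=Z^{(t)}$ otherwise. Therefore
\[
\P(\omega_n>y\mid\F_0)\le\1_{\{Z^{(0)}>y\}}+ny^{-\alpha},
\]
which gives the weakened condition. Finally, $S_n\le Z^{(n)}$. Hence $\P(S_n>x)\le c\,\ell(x)H(x)$, and this is $o(nH(x))$ when $\log x=o(n)$.
\end{proof}

We turn to the region. For iid standard Cauchy variables we have $t_n\asymp n$, and the ratio in \eqref{eq:ldp} at $x=Kn$ tends to $\frac12K\arctan(1/K)\ne\frac12$. So the requirement $b_n/t_n\to\infty$ is needed there. For $\alpha>2$, Theorem~\ref{thm:iid} suggests that a fixed multiple of $t_n$ might suffice. This is false: a Gaussian deviation can trigger a large jump in the same direction.

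\begin{proposition}\label{prop:region}
Let $\alpha>2$ and $\liminf_nb_n/\sqrt{n\log n}<\infty$. There is a stationary $\varphi$-mixing martingale difference sequence, with bounded conditional variances and satisfying $\RV$, for which \eqref{eq:ldp} fails. It satisfies all hypotheses of Theorem~\ref{thm:const} other than {\rm(B)}, with $a_n\sim\sigma\sqrt n$ and $\sigma^2=\E X^2$.
\end{proposition}

\begin{proof}
\emph{Construction.} Fix $\theta\in(0,1/2)$ with $\beta=\alpha-20\theta^2>2$. Choose $K\ge1$ and integers $n_j$, with $n_1$ large, $n_{j+1}\ge4n_j$ and $n_{j+1}/n_j\to\infty$, such that
\[
b_{n_j}\le x_j=Ku_j,\qquad u_j=\sqrt{n_j\log n_j} .
\]
The intervals $I_j=(x_j-\theta u_j,x_j]$ are disjoint. Let $(\xi_t)$ be iid symmetric signs, put $l_j=\lfloor n_j/2\rfloor$, and define
\[
A_{t,j}=\{\xi_{t-l_j}+\cdots+\xi_{t-1}>3\theta u_j\},\qquad p_j=\P(A_{t,j}).
\]
The moderate deviation estimate for the binomial law gives $p_j=n_j^{-9\theta^2+o(1)}$. So $p_j\ge x_j^{-20\theta^2}$ for all $j$ if $n_1$ is large.

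Put $q_t(z)=\1_{A_{t,j}}/p_j$ for $z\in I_j$, and $q_t(z)=1$ outside $\bigcup_jI_j$. Then $\E q_t(z)=1$ and $q_t(z)\le(2z)^{20\theta^2}$ for $z\ge1$. Given $(\xi_t)$, let the variables $Y_t$ be independent and symmetric. Let $|Y_t|$ have density $\alpha z^{-\alpha-1}q_t(z)$ on $(z_0,\infty)$, with the remaining mass at $0$. Here $z_0$ depends only on $\alpha$ and $\theta$ and is chosen so that the mass of this density is at most $1$; we may assume $x_1>2z_0$. Set $\Phi_t=(\xi_t,Y_t)$ and $X_t=\xi_t+Y_t$.

\emph{The hypotheses.} The function $q_t$ depends only on $(\xi_s)_{s<t}$, and $\beta>2$. So $(X_t)$ is a martingale difference sequence with bounded conditional variances, and $\CW(\sqrt n)$ holds. We have $H(x)\sim x^{-\alpha}$ and $\P(|X_0|>x,|X_k|>x)\le cH(x)x^{-2}$ for $k\ge1$. Thus $\RV$ holds with $b_+(k)=k/2$, and the only possible constant in \eqref{eq:ldp} is $1/2$.

Couple the futures of two different pasts by using the same signs $\xi_t$, $t\ge1$. The two versions of $q_t$ differ only on the intervals $I_j$ with $l_j\ge t$. Hence
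\[
\varphi(k)\le c\sum_{j:\,l_j\ge k}l_jx_j^{-\beta}\to0 .
\]
The central limit theorem for stationary ergodic martingale differences, Proposition~\ref{prop:phi} and Lemma~\ref{lem:F} now give (G).

\emph{The lower bound.} Write $n=n_j$, $x=x_j$, $u=u_j$ and $\Xi=\xi_1+\cdots+\xi_n$. Fix $0<\vep<\theta/K$. For $1\le t\le n$ consider
\begin{align*}
E_t&=\{(1+\vep)x<Y_t\le x/\vep,\ \Xi>-\vep x/2\},\qquad E_t'=\{Y_t\in I_j,\ \Xi>2\theta u\},\\
G_t&=\Big\{\max_{s\ne t}|Y_s|\le x/2,\ \Big|\sum_{s\ne t}Y_s\Big|\le\vep x/2\Big\},
\end{align*}
where $s$ ranges over $1,\dots,n$. The $2n$ events $E_t\cap G_t$ and $E_t'\cap G_t$ are disjoint, and each implies $S_n>x$. By Chebyshev's inequality, $G_t$ has conditional probability at least $1-cn/(\vep x)^2=1-o(1)$, given all the signs and $Y_t$.

For large $j$ the interval $((1+\vep)x,x/\vep]$ meets none of the $I_i$. So, uniformly in $t$,
\[
\P(E_t)\sim\tfrac12\big((1+\vep)^{-\alpha}-\vep^\alpha\big)x^{-\alpha}.
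\]
For $t>l_j$ the signs defining $A_{t,j}$ all occur in $\Xi$. The other signs in $\Xi$ are independent of them, and their sum is of order $\sqrt n=o(u)$. So $\P(\Xi>2\theta u\mid A_{t,j})\to1$, and, uniformly in $l_j<t\le n$,
\[
\P(E_t')\sim\tfrac12\big((1-\theta/K)^{-\alpha}-1\big)x^{-\alpha}.
\]
Summing over $t$ and letting $\vep\to0$, we conclude that
\[
\liminf_{j\to\infty}\frac{\P(S_{n_j}>x_j)}{n_jH(x_j)}\ge\frac12+\frac14\big((1-\theta/K)^{-\alpha}-1\big)>\frac12 .\qedhere
\]
\end{proof}

Consequently, for $\alpha>2$, relation \eqref{eq:ldp} holds for all sequences satisfying $\RV$ and $\CW(\sqrt n)$ if and only if $b_n/\sqrt{n\log n}\to\infty$.

\end{document}
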